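# Meso-scale diffusivity of cellular flows beyond the second order in the large-scale velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large-scale velocity $\mathbf U$ modifies the eddy diffusivity generated by a small-scale flow. Cencini, Mazzino, Musacchio and Vulpiani described this effect to second order in $\mathbf U$, with two coefficients that they computed numerically. We determine it non-perturbatively for steady planar cellular flows, when $U=|\mathbf U|$ and the molecular diffusivity $\kappa$ are both small and their ratio is arbitrary. The longitudinal diffusivity is asymptotic to its small-scale value plus an explicit multiple of $U^2/\kappa$. The transverse diffusivity is of exact order $\kappa/(\sqrt\kappa+U)$. The series in $\mathbf U$ converges for $U<b_0\sqrt\kappa$, with $b_0$ independent of $\kappa$. For square cells we prove a formula whose relative error vanishes uniformly in the strength and direction of $\mathbf U$. It gives both second-order coefficients in closed form, their signs, and the line shape of the resonances at rational directions.

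## 1. Introduction

Models of the atmosphere, of the ocean and of porous media resolve only part of the motion that carries a tracer. The unresolved part enters through transport coefficients, and the quality of a prediction depends on how these respond to the resolved fields.

When the two parts of the velocity are well separated in scale, homogenization supplies such coefficients [1]. The tracer then obeys a meso-scale equation whose diffusivity tensor depends on the local large-scale velocity $\mathbf U$ [2]. Explicit expressions for strong large-scale flows were obtained in Ref. [3].

The weak case was addressed by Cencini et al. [4]. They wrote the diffusivities along and across $\mathbf U$ as $D^S+\alpha U^2$ and $D^S+\beta U^2$, where $D^S$ is the value at $\mathbf U=0$. For a square cellular flow they found numerically that $\alpha>0>\beta$. They did not determine how these coefficients, or the range of validity of the expansion, depend on the Péclet number. The passage to stronger large-scale flows was left to interpolation.

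At large Péclet number, rigorous results exist in two separate limits. For $\mathbf U=0$, the boundary-layer law $D^S\propto\sqrt\kappa$ of Childress [5], whose constant Soward computed by the Wiener–Hopf method [6], has been proved (see Refs. [7–9]). For fixed $\mathbf U\ne0$, the limit $\kappa\to0$ is governed by the first integrals of the flow [7,10] and is sensitive to the direction of $\mathbf U$ (see also Ref. [11]).

The closest work on the region between these limits is that of Soward and Childress [12], who treated square cells with a weak mean motion by matched asymptotics. The scaling $U\sim\sqrt\kappa$, the network of boundary layers, and the picture of eddies separated by open channels go back to them. We claim no priority for the formal leading behaviour at $U\gg\sqrt\kappa$ in a fixed direction. We also borrow streamline averaging from Ref. [13] and the use of first integrals as test functions from Ref. [7].

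The purpose of this paper is to cover the whole region of small $\kappa$ and $U$, with proofs. To our knowledge the following results are new:

- uniform estimates and a convergence domain for all non-degenerate cellular flows;
- a uniform asymptotic formula for square cells, with a convergent representation of the crossover function;
- the closed form and the sign of $\beta$ at large Péclet number;
- the profile of the resonances as the direction of $\mathbf U$ varies.

Section 2 treats general cellular flows, and Section 3 computes the diffusivity for square cells. Section 4 applies the result to transport by a large-scale shear, and Section 5 concludes. One technical lemma is proved in the Appendix.

## 2. Multiple-scale analysis at large Péclet number

We use the length and velocity units of the small-scale flow $\mathbf u=(\partial_y\psi,-\partial_x\psi)$. Thus $\kappa$ is an inverse Péclet number and $U$ is the parameter $\varepsilon$ of Ref. [4].

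We call the flow *cellular* if:

- $\psi$ is real-analytic and periodic with respect to a lattice $\Lambda$, and has only non-degenerate critical points;
- the *web* $\{\psi=0\}$ is connected and contains all saddles;
- the components of its complement, the *cells*, are bounded.

Each cell $Q$ is then filled by closed streamlines around one extremum $\mathbf x_Q$. The flow of Ref. [4] is
$$\psi=\sin x\sin y. \tag{1}$$

Set $\{f,g\}=\partial_xf\,\partial_yg-\partial_yf\,\partial_xg$ and $\ell=U_1y-U_2x$. Brackets denote averages over $\mathbb T=\mathbb R^2/\Lambda$, and $\|\cdot\|$ is the corresponding $L^2$ norm. The meso-scale diffusivity [2,4] in a direction $\mathbf e$ is given by
$$\{T,\psi+\ell\}-\kappa\nabla^2T=\mathbf e\cdot\mathbf U,\qquad D(\mathbf e):=\mathbf e\cdot D\,\mathbf e=\kappa\langle|\nabla T|^2\rangle, \tag{2}$$
with $T-\mathbf e\cdot\mathbf x$ periodic.

We write $D_\parallel$ and $D_\perp$ for the values on unit vectors along and across $\mathbf U$. Their coefficients of $U^2$, at fixed direction, are $\alpha$ and $\beta$. We also put $\mathbf b=\mathbf U/\sqrt\kappa$ and $b=|\mathbf b|$.

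Let $\mathcal A_Q(h)$ be the area enclosed by the streamline $|\psi|=h$ in $Q$, and let $\Gamma_Q(h)=\oint|\nabla\psi|\,dl$ be its circulation. Define
$$\alpha_*=\frac1{|\mathbb T|}\sum_{Q\subset\mathbb T}\int_0^{|\psi(\mathbf x_Q)|}\frac{\mathcal A_Q(h)^2}{\Gamma_Q(h)}\,dh. \tag{3}$$

**Theorem 1.** *For any cellular flow, let $\kappa\to0$ and $U\to0$, with no relation between them. Then:*

*(i) $D_\parallel=(1+o(1))\,(D^S_\parallel+\alpha_*U^2/\kappa)$.*

*(ii) $C^{-1}\le(\sqrt\kappa+U)\,D_\perp/\kappa\le C$.*

*(iii) The Taylor series of $D(\mathbf e)$ in $\mathbf U$ converges for $U<b_0\sqrt\kappa$, with $b_0>0$ independent of $\kappa$. Moreover $\kappa\alpha\to\alpha_*$ and $\beta=O(\kappa^{-1/2})$.*

For comparison, the elementary energy estimate guarantees convergence only for $U\lesssim\kappa$.

Below, constants do not depend on $\kappa$ or $\mathbf U$. To prove a limit it suffices to show that every sequence of parameters has a subsequence along which it holds, so we pass to subsequences freely.

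### 2.1 The basic estimate

We first freeze the stagnation points. By the analytic Morse lemma with parameters, near each critical point of $\psi$ there is a change of variables that turns $\psi+\ell$ into $\psi$ plus a constant. It is holomorphic in $\mathbf U$ and is the identity at $\mathbf U=0$.

Joining these maps to the identity with fixed cutoffs gives a map $\Phi=\mathrm{id}+O(U)$, commuting with $\Lambda$, such that
$$\Psi:=(\psi+\ell)\circ\Phi=\psi+m .$$
Here $m-\ell$ is periodic and is $O(U)$ together with its derivatives. In a fixed neighbourhood of each critical point $\mathbf x_c$, $m$ equals a constant $\ell(\mathbf x_c)+O(U^2)$.

In the new variables, with $\sigma=\mathbf e\cdot\mathbf U$, Eq. (2) reads
$$\mathcal B(T,g):=\langle g\{T,\Psi\}\rangle+\kappa\langle\nabla g\cdot A\nabla T\rangle=\sigma\langle Jg\rangle\quad\text{for all periodic }g. \tag{4}$$
The Jacobian $J$ and the symmetric matrix $A$ are holomorphic in $\mathbf U$ and equal $1+O(U)$, and $\langle J\rangle=1$. The diffusivity is $D(\mathbf e)=\kappa\|\nabla T\|_A^2$, where $\|\nabla T\|_A^2=\langle\nabla T\cdot A\nabla T\rangle$.

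We need four auxiliary objects.

- On each edge of the web, $s$ is the circulation measured along the flow, extended along normals.
- The function $w^\circ_{\mathbf e}$ is smooth and linear in $\mathbf e$. It equals $\mathbf e\cdot\mathbf x_c$ near each critical point, and $w^\circ_{\mathbf e}-\mathbf e\cdot\mathbf x$ is periodic.
- The smooth periodic weight $\omega=\omega_1\omega_2\in[0,1]$ equals 1 on the supports of $\nabla m$ and $\nabla w^\circ_{\mathbf e}$. The factor $\omega_1$ is a function of $\psi$ in each cell and vanishes near the extrema. The factor $\omega_2$ vanishes near the saddles and, close to the web, depends only on $s$. Both equal 1 outside small neighbourhoods of these points, which we may shrink at will.
- For small $\delta>0$, $\mu(g)$ is the mean of $g$ over the strip $|\psi|<\delta$ along a fixed middle portion of one edge, where $\omega=1$.

A *first integral* is a continuous periodic function that is, in each cell, an $H^1$ function of the variable $\psi$. For periodic $f$ define
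$$\|f\|_\delta=\delta\|\nabla f\|+\inf_{\bar f}\big(\delta\|\nabla\bar f\|+\|\omega(f-\bar f)\|\big),$$
where the infimum is over first integrals. Let $\|\cdot\|_*$ be the dual norm on functionals that annihilate constants.

**Lemma.** *For periodic $f,g$, small $\delta$ and fixed $c$,*
$$\|f\|_\delta\le C\big(\delta\|\nabla f\|+\|\{f,\psi\}\|_*\big), \tag{5}$$
$$|\langle g\{f,m\}\rangle|\le C\,(U/\delta)\,\|f\|_\delta\|g\|_\delta, \tag{6}$$
$$\|\omega(g-\mu(g))\|_{L^2(|\psi|<c\delta)}\le C_c\|g\|_\delta. \tag{7}$$

The proof is in the Appendix. From now on $\delta$ is comparable to $\sqrt\kappa+U$. If $f$ is periodic and $\mathcal B(f,\cdot)=\mathcal S$, then
$$\|f\|_\delta\le C\big(\delta\|\nabla f\|+\|\mathcal S\|_*\big),\qquad \|f\|_\delta\le C\,\frac{\delta^2}{\kappa}\,\|\mathcal S\|_*. \tag{8}$$
To see this, insert the equation into (5). By (6), the term containing $m$ can be absorbed when $\delta/U$ is large enough. Comparable values of $\delta$ give equivalent norms, so the first bound follows. The second follows from the first and the energy inequality $\kappa\|\nabla f\|^2\le C\|\mathcal S\|_*\|f\|_\delta$.

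### 2.2 Trapping in the cells

Split $T=T_1+\sigma T_2$, with $T_1-\mathbf e\cdot\mathbf x$ and $T_2$ periodic and
$$\mathcal B(T_1,g)=\sigma\mu(g),\qquad \mathcal B(T_2,g)=\langle Jg\rangle-\mu(g).$$
Put $D_1(\mathbf e)=\kappa\|\nabla T_1\|_A^2$. Note that $D_1(\mathbf e)=D(\mathbf e)$ when $\sigma=0$.

Let $\gamma$ be a cutoff supported in $(-1,1)$ and equal to 1 near 0. For $|\mathbf e|\le C$, define in each cell
$$w=\gamma(\psi/\delta)\,w^\circ_{\mathbf e}+(1-\gamma(\psi/\delta))\,\mathbf e\cdot\mathbf x_Q .$$
The coarea formula gives $\|\nabla w\|^2\le C/\delta$. The function $\{w,\Psi\}$ is bounded and has mean $\sigma$. It is supported in $\{|\psi|\le\delta,\ \omega=1\}$, a set of area $O(\delta)$.

The periodic function $T_1-w$ has the source $\mathcal S_1=\sigma\mu-\mathcal B(w,\cdot)$. By (7) and (8),
$$\|\mathcal S_1\|_*\le C\delta^{1/2},\qquad\|T_1-w\|_\delta\le C\delta^{5/2}/\kappa,\qquad D_1(\mathbf e)\le C\delta^3/\kappa. \tag{9}$$

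Next, the trace theorem gives $|\mu(g)|\le C\|g\|_{H^{3/4}}$. Hence $\kappa T_2$, taken with zero mean, is bounded in $H^1$. Any weak limit $\tau$ satisfies $\{\tau,\psi\}=0$, so it is a function of $\psi$ in each cell and is constant on the web.

We test the equation with functions of the form
$$g=G_Q\big(\Psi-\ell(\mathbf x_Q)\big)\quad\text{in }Q,\qquad G_Q\text{ smooth and zero near }0. \tag{10}$$
For these the advective term and $\mu(g)$ vanish exactly. In the limit, $\langle\nabla\tau\cdot\nabla G_Q(\psi)\rangle=\langle G_Q(\psi)\rangle$, that is, $d\tau/d|\psi|=\mathcal A_Q/\Gamma_Q$.

By compactness of the embedding $H^1\subset H^{3/4}$,
$$\|\kappa\nabla T_2\|_A^2=\langle J\kappa T_2\rangle-\mu(\kappa T_2)\to\langle\tau\rangle-\tau|_{\rm web}=\alpha_*=\|\nabla\tau\|^2 .$$
So the convergence is strong.

Up to a constant, $\tau$ can be approximated in $H^1$ by the functions (10), and $\langle\nabla g\cdot A\nabla T_1\rangle=0$ for each of them. The cross term $\langle\kappa\nabla T_2\cdot A\nabla T_1\rangle$ is therefore $o(\|\nabla T_1\|)$. We obtain, uniformly in $\mathbf e$,
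$$D(\mathbf e)=(1+o(1))\big(D_1(\mathbf e)+\alpha_*\sigma^2/\kappa\big). \tag{11}$$

### 2.3 Boundary layers

Now let $\mathbf e\perp\mathbf U$, with $|\mathbf e|$ bounded above and below. If $\mathbf U=0$, any direction is allowed. We claim that
$$\|T-w\|_\delta\le C\delta^{1/2},\qquad\|\nabla T\|^2\le C/\delta. \tag{12}$$
For bounded $b$ this follows from (9).

If $U$ is comparable to $\delta$, we may take $\mathbf e=\nabla\ell/\delta$. Let $W$ be the function $\Psi/\delta$ truncated, in each cell $Q$, to the interval $\ell(\mathbf x_Q)/\delta+[-\bar\eta,\bar\eta]$. For a large fixed $\bar\eta$ the truncation is inactive near the web. Then $W$ is Lipschitz, $T-W$ is periodic, $\{W,\Psi\}=0$ and $\|\nabla W\|^2\le C/\delta$. Testing (4) with $T-W$ gives
$$\frac{U^2D_\perp}{\kappa\delta^2}=\|\nabla T\|_A^2=\langle\nabla W\cdot A\nabla T\rangle. \tag{13}$$
Thus $\|\nabla T\|^2\le C/\delta$, and the first bound in (8) completes the proof of (12).

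Normalize $T$ by $\mu(T-w)=0$. Let $\nu=\lim\kappa/\delta^2$ and $\hat\ell=\lim\ell/\delta$. We call $\hat\ell(\mathbf x_c)$ the *height* of a saddle $\mathbf x_c$.

Along each edge $E$ use the coordinates $s$ and $\eta=\Psi/\delta$. By (7) and (12), $T$ is locally bounded in $L^2(ds\,d\eta)$ and has a weak limit $\Theta_E$. The bound on $\nabla T$ shows that $\partial_\eta\Theta_E$ is square integrable on the whole strip, including its ends.

For a test function $g(s,\eta)$ of compact support,
$$\int g\{T,\Psi\}\,d\mathbf x=\delta\iint g\,\partial_sT\,ds\,d\eta,\qquad \delta\int\nabla g\cdot A\nabla T\,d\mathbf x\to\iint\partial_\eta g\,\partial_\eta\Theta_E\,ds\,d\eta. \tag{14}$$
The second relation holds because $\delta\nabla g=\partial_\eta g\,\nabla\psi+o(1)$ on a set of area $O(\delta)$. Hence
$$\partial_s\Theta_E=\nu\,\partial_\eta^2\Theta_E. \tag{15}$$
Together with the bound on $\partial_\eta\Theta_E$, this gives $\Theta_E$ traces in $L^2_{\rm loc}(d\eta)$ at both ends of the edge.

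The corners contribute nothing. Suppose that, near a saddle, $g$ is in each quadrant a fixed Lipschitz function of $\eta$, constant for large $|\eta|$. On a disc of radius $r$ around the saddle, the coarea formula gives $\int|\nabla g|^2\le Cr^2/\delta$. Therefore
$$\delta\int_{\rm disc}|\nabla g|\,|\nabla T|\le Cr. \tag{16}$$

Take such a $g$ supported in a tube of streamlines that passes the saddle on one side, and cut it off in $s$ along the two edges. Then $\{g,\Psi\}=0$ near the saddle. Letting $r\to0$ shows that the weak form of (15) holds across the corner. Since $\psi>0$ to the left of the flow, we obtain the following rule.

*Turning rule: at each saddle, $\Theta$ is continued without a jump onto the outgoing edge on the left if $\eta$ exceeds the height of the saddle, and onto the one on the right otherwise.*

We can now prove (ii). The upper bound is (12). If the lower bound failed, we would have $\partial_\eta\Theta=0$. By (15) and the turning rule, $\Theta$ would be one constant on the whole web. This is impossible, because translation by $\mathbf z\in\Lambda$ increases it by $\mathbf e\cdot\mathbf z$. In particular, $D^S(\mathbf e)$ is comparable to $\sqrt\kappa\,|\mathbf e|^2$.

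### 2.4 Convergence of the weak-flow expansion

Take $\delta=\sqrt\kappa$ and let $\mathbf U$ be complex. In the norm $\|\cdot\|_\delta$, the form $\mathcal B$ at $\mathbf U=0$ has a uniformly bounded inverse, by (8). By (6), the form at $\mathbf U$ differs from it by $O(b)$.

A Neumann series therefore shows that $T_1$ and $T_2$ are holomorphic for $b<b_0$. They satisfy $\|\nabla T_1\|^2\le C/\sqrt\kappa$ and $\|\nabla T_2\|\le C/\kappa$ there. Thus $D_1(\mathbf e)/\sqrt\kappa$ and $D(\mathbf e)$ are uniformly bounded holomorphic functions of $\mathbf b$. Cauchy's estimates give $\beta=O(\kappa^{-1/2})$ and, for unit $\mathbf e$,
$$D_1(\mathbf e)=D^S(\mathbf e)+O(b\sqrt\kappa). \tag{17}$$

If $b\to0$, statement (i) follows from (11) and (17). If $b$ is bounded below, both $D^S$ and $D_1\le CU^3/\kappa$ are $o(U^2/\kappa)$, and (i) follows from (11).

Finally, (i) gives $D_\parallel\to\alpha_*b^2$ at fixed real $\mathbf b$. By Vitali's theorem the Taylor coefficients along each ray converge, so $\kappa\alpha\to\alpha_*$. This proves Theorem 1. ∎

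## 3. The eddy diffusivity of square cells

We turn to the flow (1), with $\Lambda=\{\pi(i,j):i+j\text{ even}\}$ and $|\mathbb T|=2\pi^2$. The torus contains four edges, each with $0<s<2$. We label them $d=1,2,3,4$ when the flow along them points east, north, west and south. The problem has the symmetries of the square, so $D^S$ is isotropic.

Let $\phi$ be the angle of $\mathbf b$ and $\hat{\mathbf b}=\mathbf b/b$. Set
$$\mathbf B=\pi(-b_2,b_1),\qquad\lambda=e^{-2k^2},\qquad c_j=\cos kB_j,\qquad s_j=\sin kB_j .$$
On vector functions of $h\in\mathbb R$, with $\hat f(k)=\int fe^{-ikh}dh$, consider the Fourier multiplier
$$S(k)=\frac{\lambda}{1-\lambda^2c_1c_2}\begin{pmatrix}c_1-\lambda^2c_2&-\lambda s_1s_2\\-\lambda s_1s_2&c_2-\lambda^2c_1\end{pmatrix}. \tag{18}$$
It is smooth, even in $k$ and rapidly decreasing. With $\rho=1+|\mathbf B|^2/8$, we have $S(0)=1-\mathbf B\mathbf B^{T}/(4\rho)$.

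Let $\varsigma=\operatorname{sgn}h$ and $R(y_1,y_2)=(y_2,-y_1)$. Define
$$\mathbf y_0=\tfrac12\varsigma\,\hat{\mathbf b},\qquad\mathbf r=(1-S)\mathbf y_0,\qquad F(\mathbf b)=(\mathbf y_0,\mathbf r)+\big(\mathbf r,(S-\varsigma R)^{-1}\mathbf r\big), \tag{19}$$
where $(\cdot,\cdot)$ is the integral over $h$ of the scalar product. The function $\mathbf r$ is odd and decays rapidly, because $S(0)\hat{\mathbf b}=\hat{\mathbf b}$. We shall see that the inverse is given by a geometrically convergent series for every $\mathbf b$.

Lastly, let
$$H(k)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\arctan e^{-2t^2}}{k-t}\,dt,\qquad F_0=H'(0)=\sqrt{\frac8\pi}\sum_{j\ge0}\frac{(-1)^j}{\sqrt{2j+1}} .$$
The number $F_0$ is Soward's constant [6].

**Theorem 2.** *For the flow (1) the following hold.*

*(i) As $\kappa\to0$ and $U\to0$, with no relation between them, and uniformly in the directions of $\mathbf U$ and $\mathbf e$,*
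$$D(\mathbf e)=(1+o(1))\Big[\Big(F_0\sqrt\kappa+\alpha_*\frac{U^2}\kappa\Big)e_\parallel^2+\sqrt\kappa\,F\Big(\frac{\mathbf U}{\sqrt\kappa}\Big)e_\perp^2\Big]. \tag{20}$$
*The function $F$ is continuous and positive, with $F(0)=F_0$.*

*(ii) $F(\mathbf b)=F_0-\beta_*(\phi)\,b^2+O(b^4)$, and $\sqrt\kappa\,\beta\to-\beta_*(\phi)$ as $\kappa\to0$. Here*
$$\beta_*=\pi\big(I_0\cos^22\phi+I_1\sin^22\phi\big),$$
$$I_0=\int_0^\infty\frac{\sinh^2H}{2\sinh(2k^2)}\,dk,\qquad I_1=\int_0^\infty\frac{\sinh^2H-\sinh^2(k^2)}{\sinh(4k^2)}\,dk, \tag{21}$$
*and $0<I_1<I_0$.*

*(iii) As $b\to\infty$, uniformly in $\phi$,*
$$F(\mathbf b)=\frac{4(|b_1|+|b_2|)}{\pi b^2}\Big[1-\sup_{\mathbf M}\mathcal R_{\mathbf M}+o(1)\Big],\qquad \mathcal R_{\mathbf M}=\frac{2}{L\xi\big(\coth\frac{\xi}{L+1}+\coth\frac{\xi}{L-1}\big)}. \tag{22}$$
*The supremum is over pairs $\mathbf M=(M_1,M_2)$ of coprime odd integers. We have set $L=|M_1|+|M_2|$ and $\xi=\frac{\pi^2}8b^2|\sin(\phi-\phi_{\mathbf M})|$, where $\phi_{\mathbf M}$ is the angle of $\mathbf M$. At $\xi=0$, $\mathcal R_{\mathbf M}=L^{-2}$.*

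### 3.1 The crossover function

Let $\mathbf b$ tend to a finite non-zero limit, and take $\delta=\sqrt\kappa$ and $\mathbf e=\nabla\ell/\delta$. Then $\nu=1$.

For $\eta$ above all corners of a positive cell, the turning rule glues its four edges into a half-cylinder on which $\Theta$ solves the heat equation. Expand $\Theta$ in a Fourier series in $s$. Since $\partial_\eta\Theta\in L^2$, the zero mode is constant and the other modes decay exponentially. The same holds in negative cells. Hence $\Theta_d$ converges exponentially to constants as $\eta\to\pm\infty$.

Write $[f]=f(+\infty)-f(-\infty)$. Pass to the limit in (13), using (14) and (16), and then let $\bar\eta\to\infty$. This gives
$$\lim\frac{U^2D_\perp}{\kappa\delta}=\frac1{\pi^2}\sum_{d=1}^4[\Theta_d]. \tag{23}$$

At each end of an edge, measure both $\eta$ and $\Theta$ from the height of the saddle there, and call the shifted variable $h$. Let $\theta_d^{\rm out}(h)$ be the profile at the start of an edge of type $d$, and $\theta_d(h)$ the profile at its end. The height increases along the edge by $B_d$, where $B_3=-B_1$ and $B_4=-B_2$. Equation (15) and the turning rule become
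$$\theta_d(h)=\big(e^{2\partial_h^2}\theta_d^{\rm out}\big)(h+B_d)-B_d,\qquad\theta^{\rm out}_d=1_{h>0}\,\theta_{d-1}+1_{h<0}\,\theta_{d+1}.$$

For $j=1,2$ put
$$a_j=\tfrac12(\theta_j+\theta_{j+2}),\qquad v_j=\tfrac12(\theta_j-\theta_{j+2}),\qquad y_j=\tfrac12(\theta^{\rm out}_j-\theta^{\rm out}_{j+2}).$$
In terms of Fourier multipliers,
$$a_j=\lambda(c_ja_{3-j}+is_jy_j),\qquad v_j=\lambda(is_ja_{3-j}+c_jy_j)-B_j,\qquad\mathbf v=\varsigma R\,\mathbf y. \tag{24}$$
For $k\ne0$ we can eliminate $\mathbf a$:
$$\hat a_j=\frac{i(\lambda s_j\hat y_j+\lambda^2c_js_{3-j}\hat y_{3-j})}{1-\lambda^2c_1c_2},\qquad\hat{\mathbf v}=S\hat{\mathbf y}. \tag{25}$$
Therefore the bounded function $(S-\varsigma R)\mathbf y$ is a constant.

Let $\mathbf n=\mathbf B/|\mathbf B|$, so that $R\mathbf n=\hat{\mathbf b}$. At $h=\pm\infty$, Eq. (24) gives $\mathbf y-\mathbf B=\varsigma R\mathbf y$. Hence
$$\mathbf y=|\mathbf B|\big(\tfrac12\mathbf n+\mathbf y_0+\boldsymbol\zeta\big),$$
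with $\boldsymbol\zeta$ decaying exponentially. A direct computation gives
$$(S\mp\varsigma R)\big(\tfrac12\mathbf n\pm\mathbf y_0\big)=\mathbf n/\rho\mp\mathbf r. \tag{26}$$
The upper signs show that $(S-\varsigma R)\boldsymbol\zeta=\mathbf r$.

This equation determines $\boldsymbol\zeta$. At fixed $k\neq0$, the first two equations in (24) imply $|\hat{\mathbf a}|^2+|\hat{\mathbf v}|^2=\lambda^2(|\hat{\mathbf a}|^2+|\hat{\mathbf y}|^2)$. Thus $|S(k)|\le\lambda$. The eigenvalues of $S(0)$ are $1$ and $2/\rho-1>-1$. So the spectrum of $S$ lies in $[-1+2t,1]$ for some $t\in(0,\frac12]$, and $\|S-t\|\le1-t$.

The operator $G=(t-\varsigma R)^{-1}=(t+\varsigma R)/(1+t^2)$ has norm at most 1. Consequently
$$(S-\varsigma R)^{-1}=\sum_{j\ge0}\big(G(t-S)\big)^jG \tag{27}$$
converges geometrically in $L^2$.

It remains to evaluate (23). By (25),
$$[a_j]=\lim_{k\to0}ik\,\hat a_j=-\frac{|\mathbf B|^2}{4\rho}(\mathbf n,\boldsymbol\zeta).$$
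The step $\mathbf y_0$ does not contribute, since $\mathbf B\perp\hat{\mathbf b}$. As $\sum_d[\Theta_d]=2[a_1]+2[a_2]$, we find $D_\perp/\sqrt\kappa\to-(\mathbf n,\boldsymbol\zeta)/\rho$.

Now pair (26), with the lower signs, with $\boldsymbol\zeta$. Since $\mathbf r$ is odd, we get
$$\lim\frac{D_\perp}{\sqrt\kappa}=-\frac{(\mathbf n,\boldsymbol\zeta)}\rho=(\mathbf y_0,\mathbf r)+(\mathbf r,\boldsymbol\zeta)=F(\mathbf b). \tag{28}$$
Continuity of $F$ for $\mathbf b\ne0$ follows from (19) and (27). Positivity follows from Theorem 1(ii).

### 3.2 The second-order coefficient

At fixed $\phi$, the expression (19) is a smooth even function of $b$.

At $b=0$ we have $S=\lambda$, and the problem is Soward's. Write $\frac12\mathbf n+\mathbf y_0+\boldsymbol\zeta=(\frac12+p)\mathbf n+q\hat{\mathbf b}$ and $Z=\frac12+p+iq$. Then
$$(\lambda-i\varsigma)Z=1,\qquad Z(\pm\infty)=\tfrac12(1\pm i).$$
Let $\Omega=\arctan\lambda$. For $k\ne0$, the transforms of the restrictions of $Z$ to $\pm h>0$ must satisfy $e^{i\Omega}\hat Z_+=e^{-i\Omega}\hat Z_-$.

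The functions $\Omega\mp iH$ are analytic in the lower and upper half-planes, respectively. Hence the solution is
$$\hat Z_\pm=\frac{e^{\mp i\Omega-H}}{\sqrt2\,k}.$$
Its poles at $k=0$ reproduce the limits of $Z$, because $\Omega(0)=\pi/4$. Taking the even and odd parts of $\hat Z_++\hat Z_-$ gives
$$\hat p=-\frac{\sqrt2\,\sinh H}{k\sqrt{1+\lambda^2}},\qquad i\hat q=\frac{\sqrt2\,\cosh H}{k\sqrt{1+\lambda^2}}. \tag{29}$$
The middle equality in (28) now yields $F(0)=-\hat p(0)=F_0$.

To second order in $\mathbf B$, the increment of $S$ is
$$S'=-\frac{\lambda k^2}{1-\lambda^2}\begin{pmatrix}\frac{1+\lambda^2}2B_1^2&\lambda B_1B_2\\ \lambda B_1B_2&\frac{1+\lambda^2}2B_2^2\end{pmatrix}.$$
The resulting increment of (19) is $-\big(\mathbf y_0+(\lambda+\varsigma R)^{-1}\mathbf r,\ S'(\mathbf y_0+\boldsymbol\zeta)\big)$.

The reflection $\mathbf n\to-\mathbf n$, $\hat{\mathbf b}\to\hat{\mathbf b}$ reverses $R$ and leaves $\mathbf r$ unchanged. So the first factor equals $-p\mathbf n+q\hat{\mathbf b}$. The mixed terms cancel, and the increment is
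$$-|\mathbf B|^2\int\frac{dk}{2\pi}\frac{\lambda k^2}{1-\lambda^2}\Big[\frac{1+\lambda^2}2|\hat p|^2-\frac{(1-\lambda)^2}4\sin^22\phi\,\big(|\hat p|^2+|\hat q|^2\big)\Big].$$
Inserting (29) gives (21), and this form shows that $I_1<I_0$.

To prove $I_1>0$, write for $k>0$
$$H(k)=\frac1\pi\int_0^\infty(-\Omega'(t))\log\Big|\frac{k+t}{k-t}\Big|\,dt .$$
Since $-\Omega'\ge-\lambda'/2$, $H$ is at least half the Hilbert transform of $\lambda$. With Jensen's inequality,
$$H\ge\sqrt{\frac2\pi}\,k\int_0^1e^{-2k^2(1-t^2)}dt\ge\sqrt{\frac2\pi}\,k\,e^{-4k^2/3}.$$
Expand $1/\sinh(4k^2)$ in exponentials. By convexity, the resulting sum exceeds its integral plus half its first term, so
$$\int_0^\infty\frac{\sinh^2H}{\sinh(4k^2)}\,dk\ge\frac1{\sqrt\pi}\sum_{j\ge0}\Big(\frac{20}3+8j\Big)^{-3/2}>0.07 .$$
On the other hand, $(1+\lambda)(1+\lambda^2)(1-\frac34\lambda)\ge1$, and therefore
$$\int_0^\infty\frac{\sinh^2(k^2)}{\sinh(4k^2)}\,dk=\int_0^\infty\frac{\lambda(1-\lambda)\,dk}{2(1+\lambda)(1+\lambda^2)}\le\frac12\sqrt{\frac\pi8}\Big(1-\frac7{4\sqrt2}+\frac{\sqrt3}4\Big)<0.062 .$$
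Thus $I_1>0$.

By Section 2.4, $D_\perp/\sqrt\kappa$ is bounded and holomorphic along each ray for $b<b_0$. Vitali's theorem and (28) give $\sqrt\kappa\,\beta\to-\beta_*$. This proves (ii).

### 3.3 Open channels and resonances

Let $b\to\infty$ and $U\to0$, with $\delta$ comparable to $U$ and $\mathbf e=\nabla\ell/\delta$. Then $\nu=0$, so $\Theta$ is constant along the paths generated by the turning rule at each level $\eta$.

Fix a level that is not the height of a saddle. The paths separate clusters of cells. Positive cells are joined through saddles higher than $\eta$, and negative cells through lower ones.

A positive cell with no high corner is isolated and is surrounded by a closed path. All the other positive cells form one cluster: passing repeatedly through highest corners leads into the region where all saddles are high. The same holds for negative cells. After the isolated cells are filled in, the plane consists of two connected regions. Their common boundary is a single open path.

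An edge between a positive cell $Q_+$ and a negative cell $Q_-$ lies on this path exactly when
$$\eta\in\mathcal I=\Big(\min_{Q_-}\hat\ell,\ \max_{Q_+}\hat\ell\Big).$$
For such $\eta$, $\Theta_E(\eta)=t(\eta)$, with one function $t\in H^1_{\rm loc}$ for all edges. The difference $\vartheta=t-\eta$ is periodic under $\hat\ell(\Lambda)$.

At the levels of closed paths, test (4) with a function of $\eta$ supported in the corresponding annulus. This gives $\partial_\eta^2\Theta=0$, and so $\Theta$ is constant there. Thus (23) remains valid, with $[\Theta_d]=\int_{\mathcal I_d}t'$. The lengths of the four intervals add up to $4\pi(|\partial_x\hat\ell|+|\partial_y\hat\ell|)$.

If the limiting direction of $\mathbf U$ is irrational, $\hat\ell(\Lambda)$ is dense and $t'=1$. Then (23) gives
$$D_\perp\sim\frac{4\kappa\,(|U_1|+|U_2|)}{\pi U^2}. \tag{30}$$

Suppose instead that the limiting direction is that of a coprime pair $\mathbf M$, and put $L=|M_1|+|M_2|$. By symmetry we may assume $M_1\ge M_2\ge0$. Take $\hat\ell=(M_1y-M_2x)/\pi$, and fix $\delta$ by requiring
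$$\ell=\delta\hat\ell+\ell',\qquad\nabla\ell'\parallel\mathbf M .$$
Then $\nabla\ell'=o(\delta)$. The period of $\vartheta$ is $\Pi=2$ if $M_1$ and $M_2$ are both odd, and $\Pi=1$ otherwise.

For the edges of the cell $(0,\pi)^2$, the intervals $\mathcal I_d$ have the common upper end $M_1$. Their lengths are $L+M_1$, $L+M_2$, $L-M_1$ and $L-M_2$. Let $N_d(\eta)$ count the points of $\eta+\Pi\mathbb Z$ in $\mathcal I_d$, and let $N=\sum_dN_d$. Then:

- $N_j-N_{j+2}=2M_j/\Pi$ for $j=1,2$;
- if $\Pi=1$, then $N=4L$;
- if $\Pi=2$, then $N=2L+2$ on $(0,1)$ and $N=2L-2$ on $(1,2)$.

To find $t$, put $m'=w^\circ_{\nabla\ell'}$ and $\Psi'=\Psi-m'$. Let $W'$ be the truncation of $\Psi'/\delta$ around $\hat\ell(\mathbf x_Q)$, constructed as in Section 2.3. Using $\Psi'/\delta$ as the coordinate $\eta$ does not change $\Theta$.

The function $f=T-W'-m'/\delta$ is periodic. So is $g=\varphi(W')$, for any smooth $\varphi$ of period $\Pi$. We have $\{g,\Psi'\}=0$, and $W'=\Psi'/\delta$ wherever $\nabla g\neq0$. After integration by parts, (4) therefore becomes exactly
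$$\langle f\{m',g\}\rangle+\kappa\langle\nabla g\cdot A\nabla T\rangle=0 .$$

In the first term, $\{m',g\}\,d\mathbf x=\partial_sm'\,\varphi'\,ds\,d\eta$ is supported away from the saddles, and $f$ converges weakly to $\Theta-\eta$. Closed paths contribute nothing, since $\oint dm'=0$. Along an edge, $m'$ has the same increment as $\ell'$. Using the values of $N_j-N_{j+2}$, and (14) and (16) for the second term, we obtain
$$\frac{2\pi}\Pi\,\ell(\mathbf M)\int_0^\Pi\vartheta\varphi'\,d\eta+\frac\kappa\delta\int_0^\Pi2Nt'\varphi'\,d\eta=o\big(|\ell(\mathbf M)|+\kappa/\delta\big).$$

Let $P=\lim2\pi\delta\,\ell(\mathbf M)/(\Pi\kappa)$. If $P$ is infinite, $\vartheta$ is constant. Otherwise
$$2Nt'+P\vartheta=\text{const}. \tag{31}$$
For $\Pi=1$, $N$ is constant, and periodicity again forces $\vartheta$ to be constant. In both cases (30) holds.

There remains the case $\Pi=2$ with $P$ finite. Here $|P|=8\lim\xi$, because $\delta\sim\pi U/|\mathbf M|$ and $|\ell(\mathbf M)|=U|\mathbf M||\sin(\phi-\phi_{\mathbf M})|$.

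By (31), the flux $j=2Nt'$ is continuous and periodic. It satisfies $j'=-P(j/j_\pm-1)$ on $(0,1)$ and $(1,2)$, respectively, where $j_\pm=4(L\pm1)$. For $P\neq0$, solving on the two intervals gives
$$j(1)-j(0)=\frac{2(j_+-j_-)}{\coth\frac P{2j_+}+\coth\frac P{2j_-}},\qquad\int_0^2j=j_++j_--\frac{j_+-j_-}P\,\big(j(1)-j(0)\big).$$
Hence
$$\sum_d[\Theta_d]=\frac12\int_0^2j=4L\,(1-\mathcal R_{\mathbf M}).$$
For $P=0$, $j$ is the harmonic mean of $j_\pm$, and the same formula holds with $\mathcal R_{\mathbf M}=L^{-2}$. So (30) acquires the factor $1-\mathcal R_{\mathbf M}$.

We always have $\mathcal R_{\mathbf M}\le L^{-2}$. Moreover, $\xi\to\infty$ for each $\mathbf M$ that is not parallel to the limiting direction. These pairs therefore contribute $o(1)$ to the supremum in (22).

We have shown that $D_\perp/\sqrt\kappa$ is asymptotic to the right-hand side of (22) whenever $b\to\infty$ and $U\to0$. Given any sequence with $b\to\infty$, choose $\kappa$ so small that $U\to0$ and, by (28), $D_\perp/\sqrt\kappa\sim F(\mathbf b)$. This proves (iii).

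### 3.4 The uniform formula

Letting first $\kappa\to0$ and then $b\to0$ in (17) gives $D^S\sim F_0\sqrt\kappa$. If $b\to0$, Eq. (20) then follows from (11) and (17).

If $b$ is bounded below, Sections 3.1 and 3.3 give $D_\perp\sim\sqrt\kappa\,F(\mathbf b)$. Also, $\sqrt{D_1}$ is a seminorm in $\mathbf e$, and (9) gives $D_1(\hat{\mathbf b})=o(U^2/\kappa)$. Hence
$$\sqrt{D_1(\mathbf e)}=|e_\perp|\sqrt{D_\perp}+o\big(|e_\parallel|U/\sqrt\kappa\big).$$
Since $\sqrt\kappa=o(U^2/\kappa)$ in this case, (11) again yields (20). Theorem 2 is proved. ∎

## 4. Consequences for large-scale transport

The two theorems delimit the second-order model of Ref. [4] for square cells. Along $\mathbf U$, it is asymptotically exact for all $U\ll1$. Across $\mathbf U$, it is accurate for $U\ll\sqrt\kappa$, but it predicts a negative diffusivity once $b^2>F_0/\beta_*$. The expression (20) is positive throughout.

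As an application, consider the large-scale shear $\mathbf U=(U_0\sin Ky,0)$ used in Ref. [4]. By reflection symmetry, the meso-scale tensor is diagonal. Homogenizing the meso-scale equation gives the asymptotic diffusivities
$$D^{\mathcal L}_{yy}=\Big(\overline{1/D_\perp}\Big)^{-1},\qquad D^{\mathcal L}_{xx}=\overline{D_\parallel}+\frac{U_0^2}{K^2}\,\overline{\cos^2(Ky)/D_\perp},$$
where the bar is an average over $y$.

Equations (20) and (22) give
$$\frac1{D_\perp}=(1+o(1))\frac{\pi U}{4\kappa}+O(\kappa^{-1/2}),$$
uniformly in $y$, including near the zeros of the shear. For $\sqrt\kappa\ll U_0\ll1$ we therefore find
$$D^{\mathcal L}_{yy}\sim\frac{2\kappa}{U_0},\qquad D^{\mathcal L}_{xx}\sim\frac{\alpha_*U_0^2}{2\kappa}+\frac{U_0^3}{6K^2\kappa}. \tag{32}$$
The shear suppresses transport across itself, and its Taylor dispersion becomes cubic in $U_0$. In this range the second-order model is ill posed. The zeroth-order model misses $D^{\mathcal L}_{yy}$ by a factor of order $U_0/\sqrt\kappa$.

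## 5. Conclusions

In a cellular flow at large Péclet number, a weak large-scale velocity acts on two different scales. Trapping in the cells changes the longitudinal diffusivity when $U\sim\kappa^{3/4}$. The opening of channels changes the transverse diffusivity when $U\sim\kappa^{1/2}$.

For square cells, Eq. (20) describes both effects uniformly. It proves that the signs $\alpha>0>\beta$ observed in Ref. [4] hold in every direction at large Péclet number. In that limit $\alpha$ is isotropic, whereas $\beta$ is not. At larger $b$, the transverse diffusivity develops dips of relative depth $L^{-2}$ and angular width of order $L/b^2$.

We have not obtained rates for the $o(1)$ terms, nor shown that the radius of convergence is at most of order $\sqrt\kappa$. Unsteady and three-dimensional flows are not covered.

## Appendix. Proof of the Lemma

**Proof of (6).** Let $\bar f$ and $\bar g$ be first integrals. Then $\bar g\nabla\bar f$ is the gradient of another first integral, so $\langle\bar g\{\bar f,m\}\rangle=0$. Hence
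$$\langle g\{f,m\}\rangle=\langle(g-\bar g)\{f,m\}\rangle-\langle(f-\bar f)\{\bar g,m\}\rangle .$$
Since $|\nabla m|\le CU\omega$, Eq. (6) follows.

**Proof of (7).** Let $g_0$ be the value of $\bar g$ on the web. The circulations $\Gamma_Q(h)$ are bounded below for small $h$, so $|\bar g-g_0|^2\le C|\psi|\,\|\nabla\bar g\|^2$ near the web. The layer meets the support of $\omega$ in a set of area $O(\delta)$. Thus (7) holds with $g_0$ in place of $\mu(g)$, for a nearly optimal $\bar g$. The Cauchy–Schwarz inequality then gives $|\mu(g)-g_0|\le C\delta^{-1/2}\|g\|_\delta$, which proves (7).

**Proof of (5).** We may assume that $f$ is smooth and $\langle f\rangle=0$. Let $dt$ denote time along the streamlines of $\mathbf u$, and put $\mathbf Z=\nabla\psi/|\nabla\psi|^2$. In each cell define
$$f^\sharp(\psi)=\oint\omega_2^2f\,dt\Big/\oint\omega_2^2\,dt$$
on the range of $\psi$ covered by the support of $\omega_1$, and extend it as a constant towards the extremum.

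The denominator is bounded above and below, and the time spent in the support of $\omega$ during one revolution is bounded. The identity $\frac d{d\psi}\oint V\,dt=\oint\nabla\cdot(V\mathbf Z)\,dt$ then gives
$$\sum_Q\int\big(|f^\sharp|^2+|df^\sharp/d\psi|^2\big)\,d\psi\le C\|\nabla f\|^2. \tag{A.1}$$

Let $\gamma_\delta(\psi)$ vanish for $|\psi|\le\delta/2$ and equal 1 for $|\psi|\ge\delta$, with $|\gamma_\delta'|\le C/\delta$. Set
$$Y=\|\gamma_\delta\omega(f-f^\sharp)\|,\qquad V=\gamma_\delta^2\omega^2(f-f^\sharp).$$
Then $\|V\|\le Y$ and $\|\nabla V\|\le C(\|\nabla f\|+Y/\delta)$.

The function $V$ has zero integral on every closed streamline. So $\mathbf u\cdot\nabla g=V$ has a single-valued solution $g$ that vanishes on a chosen gradient line from an edge to the extremum in each cell. This solution vanishes near the web.

The commutator relation $[\mathbf Z,\mathbf u]=-(\nabla\cdot\mathbf Z)\,\mathbf u$ gives
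$$\mathbf u\cdot\nabla(\mathbf Z\cdot\nabla g)=\nabla\cdot(V\mathbf Z).$$
Integrating along a streamline, we find
$$|g|^2\le C\oint V^2dt,\qquad|\mathbf Z\cdot\nabla g|^2\le C\oint\big(V^2+|\nabla V|^2\big)dt .$$
Now $|\nabla g|^2=|\nabla\psi|^2|\mathbf Z\cdot\nabla g|^2+V^2/|\mathbf u|^2$. The integrals $\oint|\nabla\psi|^2dt$ and $\oint\omega^2dt$ are bounded, and $|\mathbf u|$ is bounded below on the support of $V$. Hence
$$\|g\|_\delta\le\delta\|\nabla g\|+\|\omega g\|\le C(\delta\|\nabla f\|+Y).$$
Since $Y^2=\langle f\,\mathbf u\cdot\nabla g\rangle=-\langle g\{f,\psi\}\rangle$, it follows that
$$Y\le CY_1,\qquad Y_1:=\delta\|\nabla f\|+\|\{f,\psi\}\|_* .$$

It remains to join the cells. Let $f_Q$ be the value of $f^\sharp$ at $|\psi|=2\delta$ in $Q$. By (A.1), the norm of $\omega(f-f_Q)$ on $\{\delta<|\psi|<2\delta\}\cap Q$ is at most $CY_1$.

Along each edge of $Q$, $\omega$ depends only on $s$. The one-dimensional Poincaré inequality in $\psi$ therefore extends this bound to the whole strip $|\psi|<2\delta$ along that edge. For adjacent cells this gives $\delta|f_Q-f_{Q'}|^2\le CY_1^2$. By connectedness, the same bound holds for all pairs of cells in $\mathbb T$.

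Fix one cell $Q_0$. Let $\bar f=f_{Q_0}$ for $|\psi|\le\delta$ and $\bar f=f^\sharp$ for $|\psi|\ge2\delta$, and interpolate linearly in $\psi$ between them. Then $\delta\|\nabla\bar f\|+\|\omega(f-\bar f)\|\le CY_1$, which proves (5). ∎
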